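\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tl}{\theta_{\rm lin}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks

\title[A critical angle for nonlocal minimal surfaces]{A critical angle for nonlocal minimal surfaces\\ at convex corners\\ and an exact law for their stickiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nonlocal minimal graphs usually jump at the boundary. They are known to be continuous at convex corners and, in smooth domains, to be differentiable wherever they are continuous.

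We show that differentiability at a convex corner is decided by a critical angle~$\theta_*\in(0,\pi)$. Below it, every graph whose datum is horizontal at the corner is differentiable there. Above it, there is a singular minimal cone that bounds all blow-ups and is itself a blow-up, and whose jump is proportional to the distance from the corner. The linearized equation does not determine this angle: for planar domains and~$s\to0$, it is of order~$s|\log s|$, while the linear threshold is of order~$\sqrt s$.

We also prove an exact form of the relation between stickiness and curvature conjectured by Borthagaray, Li, and Nochetto. Near a convex power singularity of class~$C^{1,\alpha}$ with~$\alpha\le s$, and for nonnegative nontrivial data, the $s$th power of the jump times the nonlocal mean curvature of the boundary converges to an explicit constant independent of the datum. This yields the optimal modulus of continuity at such points. The results hold in every dimension.
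\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
The minimizers of the fractional perimeter, introduced in~\cite{CRS}, tend to adhere to the walls of their container. For graphs this produces a jump between the solution and its exterior datum. The phenomenon was found in~\cite{DSV17} and shown to be generic in the plane in~\cite{DSV20}. In smooth domains there is no intermediate behavior: by~\cite{DSV20,DSV26}, a graph which does not jump at a boundary point is differentiable there.

On the basis of numerical experiments, Borthagaray, Li, and Nochetto~\cite{BLN} conjectured that the size of the jump is related to the nonlocal mean curvature of the wall, and they observed no jump at the corners of a square. Dipierro, Savin, and Valdinoci~\cite{DSV23} then proved continuity at convex corners, and at all outward pointing singularities which are no smoother than~$C^{1,s}$. Their result is qualitative. It does not describe the shape of the surface at a corner, and it does not measure the jump.

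We address both questions. At corners, the alternative between a jump and differentiability fails, and singular cones appear already in~$\R^3$. By contrast, stable cones with smooth link in the whole of~$\R^3$ are flat~\cite{Tho}. At milder singularities, the curvature of the wall determines the jump to leading order.

\subsection{Main results}
Let~$n\ge2$ and~$s\in(0,1)$. We write~$x=(x',x_n)\in\R^{n-1}\times\R$, and we denote balls by~$B_\rho(x)$ in~$\R^n$ and by~$\cB_\rho(X)$ in~$\R^{n+1}$. The $s$-mean curvature of~$E\subseteq\R^{n+1}$ at~$X\in\partial E$ is the principal value
$$ H_E(X):=\int_{\R^{n+1}}\frac{\chi_{E^c}(Y)-\chi_E(Y)}{|X-Y|^{n+1+s}}\,dY.$$
For the subgraph of a function~$u$, it equals
$$ \cH u(x):=2\int_{\R^n}F\left(\frac{u(x)-u(y)}{|x-y|}\right)\frac{dy}{|x-y|^{n+s}},\qquad
F(t):=\int_0^t\frac{d\tau}{(1+\tau^2)^{\frac{n+1+s}2}}.$$
A \emph{solution} in an open set~$D\subseteq\R^n$ is a locally bounded measurable function~$u:\R^n\to\R$ such that~$u\in C^2(D)$ and~$\cH u=0$ in~$D$.

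If~$D$ is bounded and Lipschitz, each locally bounded datum on~$\R^n\setminus D$ extends to exactly one solution. Its subgraph minimizes the $s$-perimeter in~$D\times(-M,M)$ for every~$M$, see~\cite{CL,CC,Lom}. Thus solutions are the usual $s$-minimal graphs.

Throughout, $\omega\subset\R^n$ is a bounded Lipschitz open set with~$0\in\partial\omega$, and~$\Omega:=\omega\times\R$. We denote by~$u$ the solution in~$\omega$ with datum~$\psi$.

\begin{definition}
The datum~$\psi$ is \emph{admissible} if it is bounded and~$\psi(x)=o(|x|)$ as~$x\to0$. The solution is \emph{flat} if~$u(x)=o(|x|)$ as~$x\to0$.
\end{definition}

Bounded data vanishing near the origin, as in~\cite{DSV23}, are admissible. For admissible data, flatness is the same as differentiability at the origin.

We begin with corners. For~$\theta\in(0,\pi]$ let
$$\cC_\theta:=\{x\in\R^n:\ x_n>|x|\cos(\theta/2)\},$$
which for~$n=2$ is the sector of angle~$\theta$. We consider domains such that
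\begin{equation}\label{CORNER}
\omega\cap B_1=\cC_\theta\cap B_1,\qquad\theta\in(0,\pi),
\end{equation}
and we set~$u_r(x):=u(rx)/r$.

\begin{theorem}[The critical angle]\label{THM:CRIT}
There is~$\theta_*=\theta_*(n,s)\in(0,\pi)$ and, for each~$\theta\in(0,\pi)$, a solution~$U_\theta\ge0$ in~$\cC_\theta$, homogeneous of degree one and vanishing outside~$\cC_\theta$, such that
\begin{equation}\label{ALT}
U_\theta\equiv0\quad\text{if }\theta<\theta_*,\qquad\qquad
\inf_{x\in\cC_\theta}\frac{U_\theta(x)}{|x|}>0\quad\text{if }\theta>\theta_*.
\end{equation}
If~\eqref{CORNER} holds and~$\psi$ is admissible, then:
\begin{enumerate}[(i)]
\item Every sequence~$r_k\to0$ has a subsequence along which~$u_{r_k}$ converges pointwise to a solution~$u_0$ in~$\cC_\theta$ with~$|u_0|\le U_\theta$. Moreover,
\begin{equation}\label{LIP}
\limsup_{x\to0}\frac{|u(x)|}{|x|}\le\sup_{|x|=1}U_\theta(x)<+\infty.
\end{equation}
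In particular, $u$ is flat if~$\theta<\theta_*$.
\item For every~$\e>0$ there is~$\rho>0$, independent of~$\psi$, with the following property. If~$\psi\ge0$, and~$\psi\ge\e$ outside~$B_\rho$, then~$u\ge U_\theta$ near the origin and~$u_r\to U_\theta$ as~$r\to0$.
\end{enumerate}
\end{theorem}

The bound in~\eqref{LIP} does not depend on the datum, and it is attained. For~$\theta>\theta_*$ the subgraph of~$U_\theta$ is a minimizing cone which adheres to the whole lateral boundary of~$\cC_\theta$. So, although the jump vanishes at the corner, it is visible at every scale around it.

It is natural to compare~$\theta_*$ with the prediction of the linearized operator
$$\cL v(x):=2\int_{\R^n}\frac{v(x)-v(y)}{|x-y|^{n+1+s}}\,dy,$$
which is a positive multiple of~$(-\Delta)^{\frac{1+s}2}$. By~\cite{BB}, there is a continuous function~$M_\theta$, positive in~$\cC_\theta$ and zero elsewhere, with~$\cL M_\theta=0$ in~$\cC_\theta$. It is homogeneous of a degree~$\beta(\theta)\in(0,1+s)$, which is strictly decreasing in~$\theta$, and~$\beta(\pi)=\frac{1+s}2$. We define
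$$\tl:=\inf\{\theta\in(0,\pi]:\ \beta(\theta)<1\}.$$
This angle is the exact threshold for the stability of the zero solution.

\begin{theorem}[Small data and generic data]\label{THM:LIN}
We have~$\theta_*\le\tl<\pi$. Assume~\eqref{CORNER}.
\begin{enumerate}[(i)]
\item If~$\theta<\tl$, there are~$\e_0,C>0$ and~$\beta>1$ such that~$|u(x)|\le C|x|^\beta$ whenever~$\psi=0$ in~$B_1\setminus\omega$ and~$|\psi|\le\e_0$.
\item If~$\theta>\tl$, and two admissible data~$\psi_1\le\psi_2$ differ on a set of positive measure, then at most one of the two solutions is flat.
\end{enumerate}
\end{theorem}

Thus, above~$\tl$, a strictly increasing family of admissible data contains at most one member with a differentiable solution. The two thresholds need not coincide:

\begin{theorem}[Size of the two angles]\label{THM:ASY}
We have~$\theta_*\to\pi$ as~$s\to1$. For small~$s$,
$$c\,\big(s|\log s|\big)^{\frac1{n-1}}\le\theta_*\le C\big(s|\log s|\big)^{\frac1{n-1}}
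\qquad\text{and}\qquad c\,s^{\frac1n}\le\tl\le C s^{\frac1n},$$
with~$c,C>0$ depending only on~$n$. In particular, $\theta_*/\tl\to0$ as~$s\to0$.
\end{theorem}

Between~$\theta_*$ and~$\tl$, singular cones coexist with a stable flat solution. For the domain that prompted the observation in~\cite{BLN}, we obtain:

\begin{corollary}[The corners of the square]\label{COR}
Let~$\omega\subset\R^2$ be a square with a vertex at the origin. If~$s$ is close to~$1$, all admissible data give solutions that are differentiable at the origin. If~$s$ is close to~$0$, no admissible datum~$\psi\ge0$ does, unless~$\psi=0$ almost everywhere.
\end{corollary}

We now turn to the milder singularities considered in~\cite{DSV23}, in the model case
\begin{equation}\label{POWER}
\omega\cap B_1=\{x_n>\kappa|x'|^{1+\alpha}\}\cap B_1,\qquad\kappa>0,\quad\alpha\in(0,s].
\end{equation}
For~$x\in\partial\omega\setminus\{0\}$ near the origin, $H_\Omega(x)$ denotes the $s$-mean curvature of the cylinder~$\Omega$ above~$x$, and
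$$J^-(x):=\liminf_{\omega\ni y\to x}|u(y)|,\qquad J^+(x):=\limsup_{\omega\ni y\to x}|u(y)|.$$
These measure the jump at~$x$, up to the negligible term~$\psi(x)=o(|x|)$. We also set
$$\Lambda:=\frac{\pi^{n/2}\,\Gamma\left(\frac{1+s}2\right)}{s\,\Gamma\left(\frac{n+1+s}2\right)},\qquad
q_\alpha:=\frac{\Gamma\left(\frac{n+\alpha}2\right)\Gamma\left(\frac{n-1}2\right)}{\Gamma\left(\frac{n+s}2\right)\Gamma\left(\frac{n-1+\alpha-s}2\right)},\qquad
m(t):=\begin{cases}t^{\frac{s-\alpha}{s(1+\alpha)}}&\text{if }\alpha<s,\\ |\log t|^{-\frac1s}&\text{if }\alpha=s.\end{cases}$$

\begin{theorem}[The law of stickiness]\label{THM:LAW}
Assume~\eqref{POWER} and let~$\psi$ be admissible.
\begin{enumerate}[(i)]
\item We have~$|u(x)|\le C\,m(x_n)$ for~$x\in\omega$ near the origin, and
$$\limsup_{\partial\omega\ni x\to0}J^+(x)^s\,H_\Omega(x)\le q_\alpha\Lambda.$$
\item Let~$\psi_1$ be an admissible datum whose solution is flat, for instance~$\psi_1=0$. Suppose that~$\psi\ge\psi_1$, with strict inequality on a set of positive measure. Then~$u(x)\ge c\,m(x_n)$ for~$x\in\omega$ near the origin, and
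\begin{equation}\label{LAW}
\lim_{\partial\omega\ni x\to0}J^\pm(x)^s\,H_\Omega(x)=q_\alpha\Lambda.
\end{equation}
\end{enumerate}
The constants~$c,C>0$ depend only on~$n$, $s$, $\alpha$ and~$\kappa$.
\end{theorem}

Formula~\eqref{LAW} is an exact version, at these points, of the relation conjectured in~\cite{BLN}. A tiny distant bump and a large one produce the same jump to leading order. The proof of the bound~$|u|\le Cm(x_n)$ uses only the inclusion~``$\subseteq$'' in~\eqref{POWER}. It therefore gives the optimal modulus for the domains of~\cite{DSV23} with exponent~$1+\alpha$.

We do not classify all cones, we do not decide the case~$\theta=\theta_*$, and we prove~$\theta_*<\tl$ only for small~$s$. Data with a tilted tangent plane are not treated.

The proofs use barriers and borrow several ideas. Linear instability as a source of stickiness comes from~\cite{DSV17,DSV20}. The view of the wall as an obstacle comes from~\cite{CDS}, and the curvature inequality at the wall is used as in~\cite{DSV23}. The profile in Section~\ref{SEC:LAW} is a superposition of Getoor's functions~\cite{Get}, in the manner of the classical solutions of punch problems in contact mechanics.
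\medskip

Theorem~\ref{THM:CRIT} is proved in Section~\ref{SEC:CRIT}. Section~\ref{SEC:LIN} deals with Theorems~\ref{THM:LIN} and~\ref{THM:ASY} and Corollary~\ref{COR}, and Section~\ref{SEC:LAW} with Theorem~\ref{THM:LAW}.

\section{Proof of Theorem~\ref{THM:CRIT}}\label{SEC:CRIT}

Besides the existence result recalled above, we use two known facts.
\begin{enumerate}
\item[(F1)] Let a sequence of solutions in~$D$ be locally uniformly bounded in~$\R^n$ and converge pointwise outside~$D$. Then a subsequence converges, locally uniformly in~$D$, to a solution. If the limit is zero, the convergence holds in~$C^2_{\rm loc}(D)$. This combines the gradient estimate and smoothness in~\cite{CC}, compactness and improvement of flatness in~\cite[Theorems~3.3 and~6.1]{CRS}, and the higher order estimates in~\cite{BFV}.
\item[(F2)] Let~$E$ be the subgraph of a solution in a bounded Lipschitz set~$D$. Let~$X\in\partial E$ and suppose that~$E\cap\cB_\rho(X)\subseteq D\times\R$. Then~$|E\cap\cB_\rho(X)|\ge c(n,s)\rho^{n+1}$. If~$E$ has an exterior tangent ball at~$X$, then also~$H_E(X)\le0$. Indeed, $E$ is a variational subsolution in~$\cB_\rho(X)$, so~\cite[Theorems~4.1 and~5.1]{CRS} apply.
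\end{enumerate}

We note that~$\cH v_r(x)=r^s\,\cH v(rx)$. Also, let~$\Delta_zv(x):=v(x+z)+v(x-z)-2v(x)$. Since~$F$ is odd, the mean value theorem gives
\begin{equation}\label{SYM}
\cH v(x)=-\int_{\R^n}\lambda(x,z)\,\frac{\Delta_zv(x)}{|z|^{n+1+s}}\,dz,\qquad F'(\ell)\le\lambda(x,z)\le1,
\end{equation}
where~$\ell$ is any bound for the two quotients~$|v(x\pm z)-v(x)|/|z|$. Replacing~$\lambda$ by~$1$ gives~$\cL v$.

Our first lemma is a version of the weak comparison principle of~\cite{CL}. It allows both functions to jump at the boundary.

\begin{lemma}\label{COMP}
Let~$D$ be bounded and Lipschitz, and let~$v,w$ be locally bounded in~$\R^n$ and~$C^2$ in~$D$. If~$\cH v\le\cH w$ in~$D$ and~$v\le w$ outside~$D$, then~$v\le w$ in~$D$.
\end{lemma}

\begin{proof}
Let~$f:=v-w$ and
$$G(x,y):=\left[F\left(\frac{v(x)-v(y)}{|x-y|}\right)-F\left(\frac{w(x)-w(y)}{|x-y|}\right)\right]\frac1{|x-y|^{n+s}}.$$
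Then~$G$ is antisymmetric, has the sign of~$f(x)-f(y)$, and~$|G|\le C|x-y|^{-n-s}$. Let~$\eta_k:=\min\{1,(k\operatorname{dist}(\cdot,D^c)-1)_+\}$ and~$\zeta:=\eta_kf_+$. Testing the inequality with~$\zeta$ gives
$$\iint G(x,y)\,(\zeta(x)-\zeta(y))\,dx\,dy\le0.$$
On~$D\times D$ we write
$$\zeta(x)-\zeta(y)=\eta_k(x)(f_+(x)-f_+(y))+f_+(y)(\eta_k(x)-\eta_k(y)).$$
The first term contributes a nonnegative amount. The second contributes~$O(k^{s-1})$, since~$\eta_k$ is $k$-Lipschitz and~$|D\cap\{\eta_k\ne1\}|\le C/k$. On~$D\times D^c$ the integrand is~$G\,\eta_k(x)f_+(x)$, and~$G>0$ wherever~$f(x)>0$. Letting~$k\to+\infty$, we obtain~$f_+=0$.
\end{proof}

\begin{lemma}\label{CONV}
Let~$x_k\to x_0$ and~$0<a_k\to a\in[0,+\infty)$. Suppose that~$v_k\to0$ and~$f_k\to f$, both almost everywhere in~$\R^n$ and in~$C^2$ near~$x_0$, and that~$|f_k(y)|\le C(1+|y|)^\beta$ with~$\beta<1+s$. Then
$$\frac{\cH(v_k+a_kf_k)(x_k)-\cH v_k(x_k)}{a_k}\longrightarrow
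\begin{cases}\cH(af)(x_0)/a&\text{if }a>0,\\ \cL f(x_0)&\text{if }a=0.\end{cases}$$
\end{lemma}

\begin{proof}
With~$Q_kv(z):=(v(x_k)-v(x_k+z))/|z|$, the quotient equals
$$2\int_0^1\int_{\R^n}F'\big(Q_kv_k+\tau a_kQ_kf_k\big)\,Q_kf_k\,\frac{dz}{|z|^{n+s}}\,d\tau.$$
After pairing~$z$ with~$-z$, the integrand is~$O(|z|^{1-n-s})$ near zero. Away from zero it is~$O(|z|^{\beta-1-n-s})$. The claim follows by dominated convergence.
\end{proof}

The next lemma adapts the classical sweeping method to homogeneous solutions.

\begin{lemma}\label{SWEEP}
Let~$U$ be a $1$-homogeneous solution in~$\cC_\theta$ vanishing outside~$\cC_\theta$. Let~$g\ge0$ be $1$-homogeneous and locally bounded, and smooth and positive near~$\overline{\cC_\theta}\setminus\{0\}$. If~$L>0$ and~$\cH(Lg)>0$ on~$\overline{\cC_\theta}\setminus\{0\}$, then~$\sup_{\cC_\theta}U/g\ne L$.
\end{lemma}

\begin{proof}
Suppose that the supremum is~$L$. Take~$\eta\in C_0^\infty(B_1,[0,1])$ equal to~$1$ near the origin, and let~$V:=L(1-\e\eta)g$. By scaling and Lemma~\ref{CONV}, we have~$|x|^s\cH V(x)\to\cH(Lg)(x/|x|)$ as~$\e\to0$, uniformly in~$D:=\cC_\theta\cap B_1$. So~$\cH V>0$ in~$D$ for small~$\e$. Since~$U\le V$ outside~$D$, Lemma~\ref{COMP} gives~$U\le(1-\e)Lg$ near the origin. By homogeneity this holds everywhere, a contradiction.
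\end{proof}

We now construct upper and lower barriers.

\begin{lemma}\label{UPPER}
Let~$0<\theta<\theta'<\pi$ and~$g(y):=y_n\chi_{\cC_{\theta'}}(y)$. The following hold for all~$x\in\overline{\cC_\theta}$ with~$x_n=1$.
\begin{enumerate}[(a)]
\item There are~$L_0,c>0$ such that~$\cH(Lg)(x)\ge c$ for all~$L\ge L_0$. These constants can be chosen independent of~$s\in[1/2,1)$.
\item If~$\theta'=2\theta$ and~$\theta$ is below a dimensional constant, then, for all~$L>0$,
$$\cH(Lg)(x)\ge F(L)\left(c|\log\theta|-\frac{C\theta^{n-1}}s\right)\qquad\text{and}\qquad
\cL g(x)\ge\frac c\theta-\frac{C\theta^{n-1}}s,$$
with~$c,C>0$ depending only on~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~$y=x+z$ we have
\begin{equation}\label{BRA}
F\left(\frac{Lg(x)-Lg(y)}{|z|}\right)=-F\left(\frac{Lz_n}{|z|}\right)+\chi_{\cC_{\theta'}^c}(y)\left[F\left(\frac L{|z|}\right)+F\left(\frac{Lz_n}{|z|}\right)\right].
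\end{equation}
The first term on the right is odd in~$z$. The bracket is nonnegative for~$z_n\ge-1$, and at least~$F(L/|z|)$ for~$z_n\ge0$.

The set~$\cC_{\theta'}^c\cap\{y_n>1\}$ contains a fixed ball, whose contribution is bounded below by a positive constant when~$L\ge1$. The contribution of~$\{z_n<-1\}$ is at least
$$-2\int_{|z|>1}\big(F(+\infty)-F(L/|z|)\big)\frac{dz}{|z|^{n+s}},$$
which tends to zero as~$L\to+\infty$, uniformly for~$s\ge1/2$. This proves~(a).

For~(b), we use~\eqref{BRA} only when~$|z|<1$. The points with~$|z|<1$, $z_n>0$ and~$|z'|>4\theta$ lie outside~$\cC_{2\theta}$, and they contribute at least~$cF(L)|\log\theta|$. When~$|z|>1$, the left side of~\eqref{BRA} is positive outside~$\cC_{2\theta}$ and at least~$-F(L)$ inside. Since
$$\int_{\cC_{2\theta}\setminus B_1(x)}\frac{dy}{|x-y|^{n+s}}\le\frac{C\theta^{n-1}}s,$$
the first inequality follows. For the second, repeat the argument with~$L=1$ and~$F$ replaced by the identity. The near points then contribute at least~$c/\theta$.
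\end{proof}

\begin{lemma}\label{WEDGE}
Let~$M>0$. For all small~$\delta>0$ there is a $1$-homogeneous~$g\in C^\infty(\R^n\setminus\{0\})$, supported in~$\{x_n\ge\delta|x|\}$, such that~$g\ge(x_n-2\delta|x|)_+$ and, for some~$c>0$,
\begin{equation}\label{SUB}
\cH(ag)(x)\le-ca\qquad\text{for all }|x|=1\text{ and }a\in(0,M].
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth convex~$\phi:\R\to\R$ with~$\phi(t)=0$ for~$t\le1$ and~$\phi(t)=t-2$ for~$t\ge3$. The function~$P(t,b):=b\,\phi(t/b)$ is convex for~$b>0$, and~$-2\le\partial_bP\le0$. Hence~$g(x):=P(x_n,\delta|x|)$ satisfies
$$D^2g\ge-\frac{2\delta}{|x|},\qquad|\nabla g|\le2,\qquad(x_n-2\delta|x|)_+\le g\le(x_n)_+.$$
For~$|x|=1$, these bounds and the convexity of~$(x_n)_+$ give
$$\Delta_zg(x)\ge-C\delta\min\{|z|^2,|z|\}\quad\text{for all }z,\qquad\Delta_zg(x)\ge1\quad\text{for }z\in B_1(5e_n).$$
By~\eqref{SYM}, we obtain~$\cH(ag)(x)\le a\,(C\delta-cF'(2M))$, and~\eqref{SUB} follows for small~$\delta$.
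\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:CRIT}]
Fix~$\theta'\in(\theta,\pi)$, and let~$g$ and~$L_0$ be as in Lemma~\ref{UPPER}(a).

\emph{Step 1: the maximal cone.} For~$L\ge L_0$, let~$f:=Lx_n\chi_{\cC_\theta}$. Then~$\cH f\ge\cH(Lg)>0$ in~$\cC_\theta$. Let~$v^R$ be the solution in~$\cC_\theta\cap B_R$ with datum~$f$. By Lemma~\ref{COMP}, we have~$0\le v^R\le f$, and hence~$v^R$ is nonincreasing in~$R$. By uniqueness, $v^R(x)=Rv^1(x/R)$. So, by~(F1), the limit~$U^L$ as~$R\to+\infty$ is a $1$-homogeneous solution in~$\cC_\theta$. By Lemma~\ref{COMP}, it lies above every subsolution in~$\cC_\theta$ which is below~$f$.

Lemma~\ref{SWEEP} shows that~$\sup_{\cC_\theta}U^L/x_n<L_0$. Hence~$U^L=U^{L_0}$, and we call this function~$U_\theta$. We have proved that, for locally bounded~$v\in C^2(\cC_\theta)$,
\begin{equation}\label{MAX}
\cH v\le0\text{ in }\cC_\theta\quad\text{and}\quad v\le C|x|\chi_{\cC_\theta}\text{ for some }C\qquad\Longrightarrow\qquad v\le U_\theta.
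\end{equation}

\emph{Step 2: the threshold.} If~$\theta_1<\theta$ and~$L$ is large, comparison in~$\cC_{\theta_1}\cap B_R$ gives~$U_{\theta_1}\le v^R$. So~$U_\theta$ is nondecreasing in~$\theta$. We set
$$\theta_*:=\inf\{\theta:\ U_\theta\not\equiv0\}.$$
Lemma~\ref{WEDGE} and~\eqref{MAX} give~$\theta_*<\pi$. Lemmata~\ref{UPPER}(b) and~\ref{SWEEP} give, for small~$\theta$ and a dimensional~$c>0$,
\begin{equation}\label{NARROW}
U_\theta\equiv0\qquad\text{if }\ \theta^{n-1}<c\,s|\log\theta|.
\end{equation}
Hence~$\theta_*>0$.

If~$U_\theta\not\equiv0$, then~$U_\theta>0$ in~$\cC_\theta$, because~$\cH U_\theta$ would be negative at a zero. Lemma~\ref{JUMP} below, whose proof does not use the present theorem, shows that~$U_\theta$ stays away from zero along the inner normal at any point of~$\partial\cC_\theta\setminus\{0\}$. By uniqueness, $v^R$ and~$U_\theta$ are radial in~$x'$. Together with homogeneity, this completes the proof of~\eqref{ALT}.

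\emph{Step 3: proof of~(i).} Define~$V:=Lx_n$ in~$\cC_{\theta'}$ and~$V:=u_+$ elsewhere. Outside~$\cC_{\theta'}$, the function~$u_+$ is bounded and is~$o(|y|)$ at the origin. Also, $|x-y|\ge c(|x|+|y|)$ for~$x\in\cC_\theta$ and~$y\notin\cC_{\theta'}$. Hence, for~$x\in\cC_\theta$,
$$\cH V(x)\ge\cH(Lg)(x)-C\int_{\cC_{\theta'}^c}\frac{u_+(y)\,dy}{(|x|+|y|)^{n+1+s}}\ge\frac{c-o(1)}{|x|^s}\qquad\text{as }x\to0,$$
uniformly in~$L\ge L_0$. Choose~$\rho$ such that this is positive in~$D:=\cC_\theta\cap B_\rho$, and then~$L$ so large that~$V\ge u$ outside~$D$. Lemma~\ref{COMP} gives~$u\le Lx_n$ in~$D$. The same applies to~$-u$, so~$|u|\le C|x|$ in~$\R^n$. The statement on~$u_0$ now follows from~(F1) and~\eqref{MAX}.

Let~$N:=\sup_{|x|=1}U_\theta$. If~\eqref{LIP} fails, then, up to changing sign, there are~$x_k\to0$ in~$\omega$ such that, with~$r_k:=|x_k|$,
$$x_k/r_k\to x_0,\qquad u_{r_k}\to u_0,\qquad u(x_k)/r_k\to\ell>N.$$
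Take~$\rho>0$ with~$\ell-2\rho>N(1+2\rho)$. The rescaled data tend to zero, so~(F2) applies to~$u_{r_k}$ in the ball of radius~$\rho$ centered at~$(x_k,u(x_k))/r_k$. It bounds the measure of~$\{u_{r_k}>\ell-2\rho\}\cap B_{2\rho}(x_0)$ from below. This contradicts~$u_0\le N(1+2\rho)$ in~$B_{2\rho}(x_0)$.

\emph{Step 4: proof of~(ii).} Fix~$R<1$ such that~$U_\theta\le\e/2$ in~$B_R$, and let
$$v:=U_\theta\chi_{B_R}+r\chi_{B_r(-3re_n)}.$$
By scaling, $\cH v\le CR^{-s}-cr^{-s}$ in~$\cC_\theta\cap B_r$ for~$r<R/4$. We fix~$r<\e/2$ so that this is negative.

Let~$w^\rho$ be the solution in~$\omega$ with datum~$\e\chi_{B_\rho}$. As~$\rho\searrow0$, it decreases to a solution whose datum vanishes almost everywhere, hence to zero in~$\omega$. Arguing with~(F2) as in Step~3, we get~$w^\rho\le\e/2$ outside~$B_r$ for small~$\rho$. For~$\psi$ as in~(ii), comparison gives~$u\ge\e-w^\rho\ge0$. Thus~$u\ge v$ outside~$\cC_\theta\cap B_r$, and Lemma~\ref{COMP} gives~$u\ge U_\theta$ in~$B_r$. By~(i), every blow-up equals~$U_\theta$.
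\end{proof}

\section{Proofs of Theorems~\ref{THM:LIN} and~\ref{THM:ASY} and Corollary~\ref{COR}}\label{SEC:LIN}

A family of subsolutions as in~\eqref{SUB} amplifies any positive perturbation of a flat solution:

\begin{lemma}\label{GROW}
Let~$u_1\le u_2$ be solutions in~$\cC_\theta\cap B_{2\rho}$, with~$u_1<u_2$ there and~$u_1(x)=o(|x|)$. Let~$g\ge0$ be $1$-homogeneous, smooth away from the origin and supported in~$\cC_\theta\cup\{0\}$. If~$g$ satisfies~\eqref{SUB}, then
$$u_2(x)\ge Mg(x)-o(|x|)\qquad\text{as }x\to0.$$
\end{lemma}

\begin{proof}
For~$\gamma\in(0,1)$ and~$b>0$, let
$$a(r):=M(1+r/b)^{-\gamma},\qquad V(x):=a(|x|)\,g(x)\,\chi_{B_\rho}(x).$$
We claim that there are~$\gamma$ and~$\rho'\in(0,\rho)$ such that, for every~$b$,
\begin{equation}\label{CLAIM}
\cH(u_1+V)<0\qquad\text{in }\{g>0\}\cap B_{\rho'}.
\end{equation}
Otherwise, this fails for some~$\gamma_k\to0$ and~$b_k>0$ at points~$x_k\to0$. Rescaled by~$r_k:=|x_k|$, the function~$V$ becomes~$a_kf_k$, where~$a_k\in(0,M]$ and
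$$f_k(y):=\left(\frac{b_k+r_k|y|}{b_k+r_k}\right)^{-\gamma_k}g(y)\,\chi_{B_{\rho/r_k}}(y).$$
The fraction is a convex combination of~$1$ and~$|y|$. So~$f_k\le C(1+|y|)$, and~$f_k\to g$ in~$C^2_{\rm loc}(\R^n\setminus\{0\})$. The rescalings of~$u_1$ tend to zero locally uniformly, and in~$C^2_{\rm loc}(\cC_\theta)$ by~(F1). Along a subsequence, Lemma~\ref{CONV} then contradicts~\eqref{SUB}, or its consequence~$\cL g\le-c$ on the unit sphere. This proves~\eqref{CLAIM}.

Take~$b$ so small that~$V\le u_2-u_1$ outside~$B_{\rho'}$. If~$u_1+V-u_2$ were positive somewhere, it would attain its global maximum in~$\{g>0\}\cap B_{\rho'}$. At that point~$\cH(u_1+V)\ge\cH u_2=0$, against~\eqref{CLAIM}. So~$u_2\ge u_1+V$, and the result follows since~$a(0)=M$.
\end{proof}

If two data~$\psi_1\le\psi_2$ differ on a set of positive measure, their solutions satisfy~$u_1<u_2$ in~$\omega$, as required in this lemma. Indeed, $u_1\le u_2$ by Lemma~\ref{COMP}, and at a contact point we would have~$\cH u_1>\cH u_2$.

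Next we describe~$\tl$ in terms of functions of degree one.

\begin{lemma}\label{CRITERION}
Let~$\theta\in(0,\pi)$.
\begin{enumerate}[(a)]
\item Let~$V\ge0$ be nontrivial, continuous, $1$-homogeneous and zero outside~$\cC_\theta$. If~$V$ is~$C^2$ and~$\cL V<0$ in~$\{V>0\}$, then~$\tl\le\theta$.
\item If~$\theta>\tl$, there is a nontrivial $1$-homogeneous~$g\ge0$, smooth away from the origin and supported in~$\cC_\theta\cup\{0\}$, with~$\cL g<0$ in~$\R^n\setminus\{0\}$. It satisfies~\eqref{SUB} for some~$M>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If~$\theta<\theta'<\tl$, then~$\beta(\theta')>1$. So~$V-M_{\theta'}$ has a positive global maximum, at a point of~$\{V>0\}$. There~$\cL V\ge\cL M_{\theta'}=0$, a contradiction. This proves~(a).

For~(b), take~$\theta'\in(\tl,\theta)$, so that~$\beta:=\beta(\theta')<1$. By convexity, $\cL(M_{\theta'}-\e)_+\le0$ in the sense of distributions. Letting~$\e\to0$, we get~$\cL M_{\theta'}\le0$ in~$\R^n$. Average~$M_{\theta'}$ over rotations, with a smooth weight supported near the identity. The result~$\Phi$ is $\beta$-homogeneous, supported in~$\cC_\theta\cup\{0\}$, and, away from the origin, smooth with~$\cL\Phi\le0$.

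Let~$g:=|x|^{1-\beta}\Phi$ and~$|x|=1$. In polar coordinates, changing~$\rho$ into~$1/\rho$ inside the unit ball,
$$\cL g(x)-\cL\Phi(x)=-2\int_{\partial B_1}\Phi(e)\int_1^{+\infty}\frac{\rho^n+\rho^{s-1}-\rho^{n-1+\beta}-\rho^{s-\beta}}{|x-\rho e|^{n+1+s}}\,d\rho\,de.$$
This is negative, since~$\gamma\mapsto\rho^{n-1+\gamma}+\rho^{s-\gamma}$ is increasing for~$\gamma\ge0$ and~$\rho>1$. The last assertion follows from Lemma~\ref{CONV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:LIN}]
Lemmata~\ref{WEDGE} and~\ref{CRITERION}(a) give~$\tl<\pi$. For~$\theta>\tl$, take~$g$ from Lemma~\ref{CRITERION}(b). Then~$Mg\le U_\theta$ by~\eqref{MAX}, and so~$\theta_*\le\tl$. If the solution with datum~$\psi_1$ is flat, Lemma~\ref{GROW} shows that the one with datum~$\psi_2$ is not. This proves~(ii).

For~(i), take~$\theta<\theta''<\theta'<\tl$, and let~$\beta:=\beta(\theta')\in(1,1+s)$ and~$f:=M_{\theta'}\chi_{\cC_{\theta''}}$. Then~$\cL f\ge c>0$ on~$\overline{\cC_\theta}\cap\partial B_1$. By scaling and Lemma~\ref{CONV}, for a small fixed~$\e$ and all~$x\in D:=\cC_\theta\cap B_{1/2}$,
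$$\cH(\e f)(x)=|x|^{-s}\,\cH\big(\e|x|^{\beta-1}f\big)(x/|x|)\ge\frac c2\,\e|x|^{\beta-1-s}\ge\frac c2\,\e.$$
If~$\e_0$ is small, then~$V:=\e f+\e_0\chi_{B_1^c}$ still satisfies~$\cH V>0$ in~$D$, and~$V\ge\e_0$ in~$\cC_\theta\setminus D$. Since~$|u|\le\e_0$, Lemma~\ref{COMP} gives~$|u|\le V$, which proves~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:ASY}]
We first let~$s\to1$, with~$\theta<\pi$ fixed. Let~$\delta:=\frac12\cos(\theta/2)$ and~$g:=(x_n-\delta|x|)_+$. By Step~1 of the proof of Theorem~\ref{THM:CRIT}, we have~$U_\theta\le L_1g$, with~$L_1$ independent of~$s\ge1/2$. For unit vectors~$x\in\overline{\cC_\theta}$ and~$|z|<\delta/4$,
$$\Delta_zg(x)\le-c\,|z-(z\cdot x)x|^2.$$
Since~$g$ is $2$-Lipschitz, \eqref{SYM} gives
$$\cH(Lg)(x)\ge L\left(\frac c{1-s}-C\right)\qquad\text{for all }L\in(0,L_1],$$
with~$c$ and~$C$ independent of~$s\ge1/2$. For~$s$ close to~$1$, Lemma~\ref{SWEEP} yields~$U_\theta\equiv0$. Hence~$\theta_*\to\pi$.

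Now let~$s$ be small; all constants below are dimensional. The lower bound on~$\theta_*$ follows from~\eqref{NARROW}. If~$\theta^n\le cs$, Lemma~\ref{UPPER}(b) shows that~$f:=x_n\chi_{\cC_{2\theta}}$ satisfies~$\cL f>0$ in~$\cC_\theta$. If also~$\theta>\tl$, a multiple of~$f$ would touch the function~$g$ of Lemma~\ref{CRITERION}(b) from above at a point of~$\cC_\theta$, which is impossible. Hence~$\tl\ge cs^{1/n}$.

For the upper bounds, let~$\tau:=\tan(\theta/2)\in[s,1/2]$ and
$$V(y):=\left(y_n-\frac{|y'|^2}{\tau^2y_n}\right)\chi_{\cC_\theta}(y)\ge0.$$
Take~$x\in\cC_\theta$ with~$x_n=1$, so that~$V(x)\le1$. In~$B_{1/2}(x)$, the function~$V$ lies above the expression in parentheses, whose Hessian is~$O(\tau^{-2})$. Therefore
$$-\Delta_zV(x)\le\min\{2,\,C\tau^{-2}|z|^2\}\qquad\text{for }|z|<1/2.$$
Note that~$\tau^{-s}\le C$. So this ball contributes at most~$C/\tau$ to~$\cL V(x)$. Since~$F$ is bounded, its contribution to~$\cH V(x)$ is at most
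$$C\int_{B_{1/2}}\min\{1,\tau^{-2}|z|\}\frac{dz}{|z|^{n+s}}\le C|\log\tau|.$$
Outside the ball, the quotient~$(V(x)-V(y))/|x-y|$ is at most~$1/|x-y|$. It is at most~$-1/4$ on the set~$\{y_n>4,\ |y'|<\tau y_n/2\}$, over which the integral of~$|x-y|^{-n-s}$ is at least~$c\tau^{n-1}/s$. Altogether,
$$\cH V(x)\le C|\log\tau|-\frac{c\,\tau^{n-1}}s,\qquad\qquad\cL V(x)\le\frac C\tau-\frac{c\,\tau^{n-1}}s.$$
For a large constant~$C'$, the first bound is negative when~$\tau^{n-1}=C's|\log s|$, and then~\eqref{MAX} gives~$\theta_*\le\theta$. The second is negative when~$\tau^n=C's$, and then Lemma~\ref{CRITERION}(a) gives~$\tl\le\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR}]
After a rotation and a dilation, \eqref{CORNER} holds with~$\theta=\pi/2$. By Theorem~\ref{THM:ASY}, we have~$\theta<\theta_*$ for~$s$ close to~$1$, and~$\theta>\tl$ for~$s$ close to~$0$. We apply Theorem~\ref{THM:CRIT}(i) in the first case, and Theorem~\ref{THM:LIN}(ii) with~$\psi_1=0$ in the second.
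\end{proof}

\section{Proof of Theorem~\ref{THM:LAW}}\label{SEC:LAW}

At a small height~$t$, the exterior datum pulls the surface towards the wall with a force close to~$\Lambda t^{-s}$. We balance this force with an explicit convex profile that rounds off the singularity, and we slide the profile horizontally.

We view sets as graphs in the direction~$x_n$, over the variable~$\xi=(x',x_{n+1})\in\R^n$. The $s$-mean curvature of~$\{x_n>f(\xi)\}$ is~$-\cH f(\xi)$. Let~$\sigma:=1+s$ and~$p:=1+\alpha$. On functions of~$x'$ alone, $\cL$ acts as a positive multiple of~$(-\Delta)^{\sigma/2}$ in~$\R^{n-1}$. Set
$$T_\rho(x'):=(\rho^2-|x'|^2)_+^{\sigma/2}.$$
By~\cite{Get},
\begin{equation}\label{GETOOR}
(-\Delta)^{\sigma/2}T_\rho=\frac{2^\sigma\,\Gamma\left(1+\frac\sigma2\right)\Gamma\left(\frac{n+s}2\right)}{\Gamma\left(\frac{n-1}2\right)}\qquad\text{for }|x'|<\rho.
\end{equation}
So~$\cL T_\rho$ equals a constant~$c_0>0$ for~$|x'|<\rho$, and it is negative for~$|x'|>\rho$. By homogeneity and the Beta integral,
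\begin{equation}\label{REP}
|x'|^p=A\int_0^{+\infty}\big(\rho^\sigma-T_\rho(x')\big)\rho^{\alpha-\sigma}\,d\rho,\qquad
A:=-\frac{2\,\Gamma\left(1+\frac{s-\alpha}2\right)}{\Gamma\left(1+\frac\sigma2\right)\Gamma\left(-\frac p2\right)}>0.
\end{equation}
Let~$W_0(x'):=|x'|^p$ for~$|x'|\le1$, and~$W_0(x'):=1+p(|x'|-1)$ otherwise. For~$r,R\in(0,1]$ we define
$$W_r:=W_0+A\int_0^rT_\rho\,\rho^{\alpha-\sigma}\,d\rho,\qquad\qquad
K(R):=\kappa c_0A\int_R^1\rho^{\alpha-\sigma}\,d\rho.$$

\begin{lemma}\label{PROFILE}
The function~$W_r$ is radial, convex and $2$-Lipschitz, and~$W_r(0)=Ar^p/p$. It is smooth and larger than~$W_0$ for~$|x'|<r$, and equal to~$W_0$ elsewhere. For~$|x'|\le1/2$,
\begin{equation}\label{OBST}
-\kappa\,\cL W_r(x')\le K(r)+O(1),\qquad\text{with equality if }|x'|<r,
\end{equation}
where~$O(1)$ is uniform in~$r$. Furthermore, if~\eqref{POWER} holds,
\begin{equation}\label{RATIO}
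\lim_{\partial\omega\ni x\to0}\frac{H_\Omega(x)}{K(|x'|)}=q_\alpha.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{REP}, for~$|x'|<r$,
$$W_r=\frac{Ar^p}p+A\int_r^{+\infty}(\rho^\sigma-T_\rho)\,\rho^{\alpha-\sigma}\,d\rho,$$
which is smooth and convex. The difference~$W_r-W_0$ and its gradient vanish at~$|x'|=r$. This proves the first assertions.

Next, $W_r=W_1-A\int_r^1T_\rho\,\rho^{\alpha-\sigma}d\rho$, and~$\cL W_1$ is bounded for~$|x'|\le1/2$. Hence
\begin{equation}\label{FUB}
-\cL W_r=A\int_r^1\cL T_\rho\;\rho^{\alpha-\sigma}\,d\rho+O(1),
\end{equation}
which gives~\eqref{OBST}. Fubini's theorem applies because~$\int|\Delta_zT_\rho(x')|\,|z|^{-n-\sigma}dz$ is of order at most~$|\rho-|x'||^{-\sigma/2}$ near~$\rho=|x'|$, and~$\sigma<2$.

We now compute~$\cL W_0$ as~$x'\to0$. If~$\alpha=s$, we use~\eqref{FUB} with~$r=0$. The integral over~$\rho<|x'|$ is a finite constant, by scaling. So~$-\kappa\cL W_0(x')=K(|x'|)+O(1)$, and indeed~$q_s=1$. If~$\alpha<s$, then~$\cL W_0=\cL|x'|^p+O(1)$, and we have the classical identity
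$$(-\Delta)^{\sigma/2}|x'|^p=\frac{2^\sigma\,\Gamma\left(\frac{n+\alpha}2\right)\Gamma\left(\frac{s-\alpha}2\right)}{\Gamma\left(\frac{n-1+\alpha-s}2\right)\Gamma\left(-\frac p2\right)}\,|x'|^{\alpha-s}.$$
We compare it with~\eqref{GETOOR}, \eqref{REP} and~$K(R)\sim\kappa c_0AR^{\alpha-s}/(s-\alpha)$. In both cases we find~$-\kappa\cL W_0(x')/K(|x'|)\to q_\alpha$.

Finally, $H_\Omega(x)=-\cH(\kappa W_0)(x')+O(1)$. In~\eqref{SYM} we have~$\Delta_zW_0\ge0$, and~$\lambda\to1$ as~$(x',z)\to0$. For fixed~$\delta$, the region~$|z|>\delta$ contributes a bounded amount. Since~$K(|x'|)\to+\infty$, \eqref{RATIO} follows.
\end{proof}

For the lower bound we will use the condition
\begin{equation}\label{STEEP}
u(x)\ge-o(|x|)\ \text{ as }x\to0,\qquad\text{and}\qquad
\lim_{\substack{x\to0\\ x_n\ge\eta|x|}}\frac{u(x)}{|x|}=+\infty\ \text{ for every }\eta\in(0,1).
\end{equation}

\begin{lemma}\label{SLIDE}
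Assume~\eqref{POWER}, let~$\psi$ be admissible, and fix~$\mu>0$. For small~$R$, define~$t$ by~$t^sK(R)=\mu$, and let
$$\Psi_R(x'):=\kappa t^p\,W_{R/t}(x'/t).$$
Then~$t\to0$ and~$R/t\to0$ as~$R\to0$. Moreover, there is~$\delta>0$ such that, for all small~$R$ and all~$x\in\omega\cap B_{\delta t/2}$:
\begin{enumerate}[(a)]
\item if~$\mu>\Lambda$ and~$x_n<\Psi_R(x')$, then~$u(x)\le t$;
\item if~$\mu<\Lambda$, \eqref{STEEP} holds and~$x_n>\Psi_R(x')$, then~$u(x)\ge t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two limits follow from~$K(R)\to+\infty$ and~$R^sK(R)\to0$. Let~$r:=R/t$, let~$E$ be the subgraph of~$u_t$, and let~$w:=\kappa t^\alpha W_r$. For~$|x'|\le1$, the rescaled wall is the graph of~$w_0:=\kappa t^\alpha W_0$. Since~$t^\alpha K(r)=t^s(K(R)-K(t))\to\mu$, \eqref{OBST} gives, for~$|x'|\le1/2$,
\begin{equation}\label{LW}
-\cL w\le\mu+o(1),\qquad\text{with equality if }|x'|<r.
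\end{equation}
Here and below, $o(1)$ refers to~$R\to0$.

We may suppose that~$\mu\ne\Lambda$. Choose~$\delta\in(0,1/4)$ such that~$\mu-\Lambda\tau^{-s}$ does not vanish for~$|\tau-1|\le\delta$. Let~$\xi_*:=(0,1)$ and
$$Q:=\{|\xi-\xi_*|\le2\delta,\ |x_n|\le1\}.$$
Fix a smooth~$\zeta:\R^n\to[0,1]$ with~$\zeta=0$ in~$B_{\delta/2}(\xi_*)$ and~$\zeta=1$ outside~$B_\delta(\xi_*)$. We use the barriers
$$f:=w\pm(2\eta\zeta+d),\qquad G:=\{x_n>f(\xi)\}\cup\{x_{n+1}<0\},$$
where~$0\le d\le\eta$, and~$\eta=o(1)$ will be chosen below.

The Lipschitz constant of~$f$ is~$o(1)$. By the convexity of~$w$ and~\eqref{LW}, the integral~$\int|\Delta_zf|\,|z|^{-n-\sigma}dz$ is bounded for~$|x'|\le1/2$. Hence~\eqref{SYM} gives~$\cH f=\cL w+o(1)$ there. Also, for~$P=(x',0,\tau)$ with~$\tau>0$,
$$2\int_{\{y_n<0,\ y_{n+1}<0\}}\frac{dY}{|Y-P|^{n+1+s}}=\frac{\tau^{-s}}s\int_{\R^n}\frac{dz}{(1+|z|^2)^{\frac{n+1+s}2}}=\Lambda\tau^{-s}.$$
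Therefore, uniformly for~$X\in\partial G$ with~$|\xi-\xi_*|\le\delta$,
\begin{equation}\label{HG}
H_G(X)=-\cL w(x')-\Lambda x_{n+1}^{-s}+o(1).
\end{equation}

To prove~(a), let~$\eta:=\sup_{|x'|\le1}w$. Since~$\psi$ is admissible, $E\cap Q$ lies in the rescaled cylinder, and hence in~$\{x_n>w_0\}$. Suppose that
$$d:=\sup_{E\cap Q}\,(w-2\eta\zeta-x_n)>0.$$
Then~$d\le\eta$, and the supremum is attained at a point~$X$ of~$\overline{E\cap Q}$. There we have~$w-w_0\ge2\eta\zeta+d$, so~$|x'|<r$ and~$|\xi-\xi_*|<\delta$.

Take~$G$ with the minus sign. Then~$E\cap Q\subseteq\overline G$, the boundaries of~$E$ and~$G$ touch at~$X$, and~$G$ is smooth near~$X$. So~$H_E(X)\le0$ by~(F2). On the other hand, the measure of~$E\setminus G$ tends to zero on compact sets, by~\eqref{POWER} and admissibility, and~$X$ is at distance at least~$\delta$ from~$Q^c$. By~\eqref{LW} and~\eqref{HG},
$$H_E(X)\ge H_G(X)-o(1)=\mu-\Lambda x_{n+1}^{-s}-o(1)>0.$$
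This contradiction shows that~$x_n\ge w-2\eta\zeta$ in~$E\cap Q$. Taking~$x_{n+1}=1$ and scaling back gives~(a).

To prove~(b), we use~\eqref{STEEP} to find~$\eta=o(1)$ such that~$Q\cap\{x_n>\eta\}\subseteq E$. Suppose that
$$d:=\sup_{Q\setminus E}\,(x_n-w-2\eta\zeta)>0.$$
Then~$d\le\eta$, and the supremum is attained at a point~$X$ of~$\overline{Q\setminus E}$. At this point~$w_0<x_n\le\eta$ and~$|\xi-\xi_*|<\delta$.

Take~$G$ with the plus sign. Then~$G\cap Q\subseteq E$, and the two boundaries touch at~$X$. This point is inside the rescaled cylinder, so~$H_E(X)=0$. By~\eqref{STEEP}, the measure of~$G\setminus E$ tends to zero on compact sets. Hence
$$H_E(X)\le H_G(X)+o(1)\le\mu-\Lambda x_{n+1}^{-s}+o(1)<0.$$
This contradiction shows that~$Q\cap\{x_n>w+2\eta\zeta\}\subseteq E$, which gives~(b).
\end{proof}

At a smooth boundary point, the same argument yields the jump used in Section~\ref{SEC:CRIT}. This is a variant of the stickiness result in~\cite{DSV23}.

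\begin{lemma}\label{JUMP}
Let~$u\ge0$ be a solution in~$D:=\{x_n>\kappa|x'|^2\}\cap B_\rho$, with~$u>0$ in~$D$. Then~$\liminf_{\tau\searrow0}u(\tau e_n)>0$.
\end{lemma}

\begin{proof}
Near the origin, $D$ contains every cone~$\cC_\theta$ with~$\theta<\pi$. So Lemmata~\ref{WEDGE} and~\ref{GROW}, with~$u_1=0$, give~\eqref{STEEP}. We repeat the proof of Lemma~\ref{SLIDE}(b) for~$t\to0$, taking~$w=w_0:=\kappa tW_0$, with~$W_0$ now defined for~$p=2$. Then~\eqref{LW} holds with~$\mu=0$. For a small fixed~$t$, we obtain~$u\ge t$ in~$D\cap B_{\delta t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:LAW}]
For~$|x'|\le t$, the graph of~$\Psi_R$ lies strictly above~$\partial\omega$ where~$|x'|<R$, and coincides with it elsewhere. By Lemma~\ref{PROFILE},
\begin{equation}\label{PSI}
\frac{\kappa A}p\,R^p\le\Psi_R(x')\le\kappa\max\{|x'|,R\}^p.
\end{equation}

Let~$\mu>\Lambda$, and let~$x\in\partial\omega\setminus\{0\}$ be close to the origin. Lemma~\ref{SLIDE}(a), applied to~$u$ and~$-u$, gives~$J^+(x)^s\le\mu/K(R)$ for all small~$R>|x'|$. We let~$R\searrow|x'|$, then~$x\to0$, and then~$\mu\searrow\Lambda$. By~\eqref{RATIO}, this gives the bound on~$J^+$ in~(i).

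For~$x\in\omega$ near the origin, take~$\mu:=2\Lambda$ and define~$R$ by~$\kappa AR^p/p=2x_n$. Then~$|x|\le CR=o(t)$, and~$x_n<\Psi_R(x')$ by~\eqref{PSI}. Hence
$$|u(x)|\le\left(\frac{2\Lambda}{K(R)}\right)^{1/s}\le C\,m(x_n),$$
which completes the proof of~(i).

In~(ii), we apply Lemmata~\ref{WEDGE} and~\ref{GROW} to the solutions with data~$\psi_1$ and~$\psi$. For every~$M$ and all small~$\delta$, we obtain
$$u(x)\ge M(x_n-2\delta|x|)_+-o(|x|).$$
So~\eqref{STEEP} holds. For~$\mu<\Lambda$ and~$x\in\partial\omega\setminus\{0\}$ near the origin, Lemma~\ref{SLIDE}(b) gives~$J^-(x)^s\ge\mu/K(R)$ whenever~$R\in(|x'|/2,|x'|)$. We let~$R\nearrow|x'|$, then~$x\to0$, and then~$\mu\nearrow\Lambda$. Together with~(i) and~\eqref{RATIO}, this proves~\eqref{LAW}.

Finally, for~$x\in\omega$ near the origin, take~$\mu:=\Lambda/2$ and define~$R$ by~$\kappa R^p=x_n/2$. Again~$|x|=o(t)$, and now~$x_n>\Psi_R(x')$ by~\eqref{PSI}. Hence
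$$u(x)\ge\left(\frac{\Lambda}{2K(R)}\right)^{1/s}\ge c\,m(x_n),$$
as claimed.
\end{proof}

\end{document}
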